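\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\newcommand{\w}{\widetilde}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Chebotarev invariant]{The Chebotarev invariant for finite groups without abelian composition factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elements of a finite group $G$ generate it invariably if they generate it however each of them is replaced by a conjugate. The Chebotarev invariant $C(G)$ is the expected number of random elements needed for this. Anzanello, Lucchini and Tracey gave an upper bound for $C(G)$ when $G$ is a direct product of nonabelian simple groups. We determine $C(G)$ for every such product, up to an absolute additive constant. We then drop the assumption that $G$ is a direct product: if $G$ has chief length $k$ and no abelian composition factors, then $C(G)\le \log k/\log\alpha_*+O(1)$, where $1-1/\alpha_*$ is the optimal constant in the Boston--Shalev conjecture. This is best possible for every $k$. We also show that the Boston--Shalev conjecture holds, with the same constant, for all transitive groups without abelian composition factors.
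\end{abstract}

\maketitle

\section{Introduction}

Elements $g_1,\dots,g_t$ of a finite group $G$ \textit{invariably generate} $G$ if $\langle g_1^{x_1},\dots,g_t^{x_t}\rangle=G$ for all $x_1,\dots,x_t\in G$. Writing $\w M$ for the union of the conjugates of a subgroup $M$, this means that there is no maximal subgroup $M$ with $g_1,\dots,g_t\in\w M$. The notion is due to Dixon \cite{Dix}. Let $\PP_I(G,t)$ be the probability that $t$ independent uniform elements invariably generate $G$. The expected waiting time
\[
C(G)=\sum_{t\ge0}\bigl(1-\PP_I(G,t)\bigr)
\]
is the \textit{Chebotarev invariant} of Kowalski and Zywina \cite{KZ}. Their conjecture that $C(G)=O(\sqrt{|G|})$ was proved by Lucchini \cite{Luc}, after work of Kantor, Lubotzky and Shalev \cite{KLS}. This order of magnitude is attained by metabelian groups. Our question concerns the opposite extreme: {\sl how large is $C(G)$ when $G$ has no abelian composition factors?} We call such groups \textit{anabelian}.

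For a nonabelian finite simple group $T$, let $\alpha(T)$ be the minimum of $|T|/|\w M|$ over the proper subgroups $M$ of $T$. Thus $\delta(T)=1-1/\alpha(T)$ is the least proportion of derangements in a nontrivial transitive action of $T$. Fulman and Guralnick \cite{FG} proved the Boston--Shalev conjecture, which says that
\[
\alpha_*:=\inf_T\alpha(T)>1 .
\]
Random invariable generation of simple groups was studied by Garzoni and McKemmie \cite{GM}. For a direct product $G=T_1\times\dots\times T_k$ of nonabelian simple groups, Anzanello, Lucchini and Tracey \cite[Theorem 2]{ALT} obtained the bound
\begin{equation}\label{old}
C(G)\le\max_{1\le i\le k}\frac{\log k}{\log\alpha(T_i)}+O(1).
\end{equation}
They showed that, for direct powers, the main term is correct up to a factor $1-\varepsilon$, for any $\varepsilon>0$. (Logarithms are to the base $2$, and all implied constants are absolute.)

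Our first result replaces \eqref{old} by a formula. For real numbers $a_1,\dots,a_k>1$, let $s(a_1,\dots,a_k)$ be the unique $s\ge0$ with $\sum_i a_i^{-s}=1$. Note that $s\le\max_i\log k/\log a_i$, with equality if the $a_i$ are all equal.

\begin{theorem}\label{direct}
Let $G=T_1\times\dots\times T_k$ be a direct product of nonabelian finite simple groups. Then
\[
C(G)=s\bigl(\alpha(T_1),\dots,\alpha(T_k)\bigr)+O(1).
\]
In particular, $C(T^k)=\log k/\log\alpha(T)+O(1)$, uniformly in $T$ and $k$.
\end{theorem}

For example, for $\PSL_2(7)\times A_5^{k-1}$ the main term is $\log k/\log(3/2)$, whereas \eqref{old} gives $\log k/\log(7/5)$. Our main result allows the simple groups to be put together in any way.

\begin{theorem}\label{main}
Let $G$ be a finite anabelian group whose chief factors are $T_1^{n_1},\dots,T_k^{n_k}$, with $T_i$ simple, and put $a_i=\min\{\alpha(T_i),15/8\}$. Then
\[
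C(G)\le s(a_1,\dots,a_k)+O(1).
\]
\end{theorem}

The bound does not depend on the $n_i$. It shows that direct powers of simple groups are essentially the worst case.

\begin{corollary}\label{extremal}
The supremum of $C(G)$ over the finite anabelian groups of chief length $k$ is $\log k/\log\alpha_*+O(1)$.
\end{corollary}

The Boston--Shalev conjecture fails for almost simple groups \cite[Section 6]{FG1}, although Burness and Fusari \cite{BF} extended it to the socles of primitive groups. The proof of Theorem \ref{main} extends it to all anabelian groups.

\begin{corollary}\label{BS}
Let $G$ be a finite anabelian transitive permutation group of degree at least $2$. Then the proportion of derangements in $G$ is at least $\min\{7/15,\min_T\delta(T)\}$, where $T$ runs over the composition factors of $G$. In particular, it is at least $1-1/\alpha_*$.
\end{corollary}

In Section \ref{lower} we show that one abelian composition factor is enough to make $C(G)$ unbounded at chief length $2$. We also show that some truncation of $\alpha(T_i)$ is necessary in Theorem \ref{main}: the statement is false with $2$ in place of $15/8$. We do not determine the best constant between these two.

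The main tool is a consequence of the theorem of Guest and Spiga \cite{GS} on regular cycles. In every transitive action of an anabelian group, every element has a cycle whose return map lies in an anabelian normal subgroup of the point stabiliser. This lets us avoid the outer automorphisms for which the Boston--Shalev conjecture fails. To remove the dependence on the $n_i$, we bound the rank of an action in terms of numbers of cycles. We use the classification of finite simple groups throughout, and we take from \cite{ALT} the count of maximal subgroups of a single simple group.

\section{An upper bound for $\alpha(T)$}

In this section $T$ is a nonabelian finite simple group, and $c(T)$ is the least order of the centraliser of an element of $T$. We shall prove that $\alpha(T)^2\le c(T)$. At the corresponding point, the argument in \cite{ALT} leaves a term $\log k$, which is absorbed in \eqref{old} when $\min_i\alpha(T_i)\le2$. By \cite{BF}, however, five sporadic groups have $\alpha(T)>2$.

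We need two lemmas on groups of Lie type. The first uses a known method of counting by maximal tori; see \cite{NP}.

\begin{lemma}\label{weyl}
Let $\mathbf G$ be a connected reductive group with Steinberg endomorphism $F$ and Weyl group $W$, and let $\mathbf P$ be an $F$-stable parabolic subgroup. The proportion of elements of $\mathbf G^F$ lying in a conjugate of $\mathbf P^F$ is at least the proportion of $w\in W$ such that $\mathbf P$ contains an $F$-stable maximal torus of type $w$.
\end{lemma}

\begin{proof}
Let $x\in\mathbf G^F$ be semisimple and let $\mathbf C=C_{\mathbf G}(x)^\circ$. By two theorems of Steinberg \cite[3.4.1 and 6.6.1]{Car}, $\mathbf C^F$ has as many unipotent elements as $\mathbf C$ has $F$-stable maximal tori. So the semisimple part of a uniform element of $\mathbf G^F$ is distributed like $x$ in a uniform pair $(\mathbf T,x)$, where $\mathbf T$ is an $F$-stable maximal torus and $x\in\mathbf T^F$. There are $|\mathbf G^F|/|C_{W,F}(w)|$ pairs with $\mathbf T$ of type $w$, so $\mathbf T$ has the type of a uniform element of $W$. If $\mathbf T\le\mathbf P$, then $\mathbf P\cap\mathbf C$ is parabolic in $\mathbf C$, so every unipotent element of $\mathbf C^F$ is $\mathbf C^F$-conjugate into $\mathbf P^F$. The result follows.
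\end{proof}

Now let $T=O^{p'}(\mathbf G^F)$, with $\mathbf G$ simple and adjoint of rank $r$ in characteristic $p$. Let $q$ be the absolute value of the eigenvalues of $F$ on the character group, and put $d=|\mathbf G^F:T|\le r+1$. Let $h_i$ be the sum of the $i$ smallest marks on the extended Dynkin diagram of $\mathbf G$, so that $h_{r+1}$ is the Coxeter number.

\begin{lemma}\label{cent}
If $x\in T$ is regular semisimple, with maximal torus $\mathbf T$, then $|x|\ge h_{r+1}$ and $|C_T(x)|\ge|\mathbf T^F|/d\ge(q-1)^r/d$. For any other $x\in T$ we have $|C_T(x)|\ge\min\{qh_r,q^r\}$.
\end{lemma}

\begin{proof}
Let $x=x_sx_u$ be the Jordan decomposition, and let $\mathbf C=C_{\mathbf G}(x_s)^\circ$ have semisimple rank $a$. Exactly $r+1-a$ of the Kac coordinates of $x_s$ are nonzero, and their sum weighted by the marks is $|x_s|$ (see \cite{Ser}). Hence $|x_s|\ge h_{r+1-a}$, and the case $a=0$ follows. Let $U$ be a Sylow $p$-subgroup of $\mathbf C^F$ containing $x_u$. Then $|C_U(x_u)|\ge|U:[U,U]|\ge q^a$, so $|C_T(x)|\ge q^ah_{r+1-a}$. It remains to note that $h_{i+1}\le2h_i$ for $i\ge2$.
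\end{proof}

\begin{proposition}\label{simple}
We have $\alpha(T)\le5$, $\alpha(T)^2\le c(T)$ and $|\out(T)|=O(c(T)^2)$. Moreover, either $c(T)\ge4$, or $c(T)=3$ and $\alpha(T)\le3/2$.
\end{proposition}

\begin{proof}
For $T$ of Lie type, Lemma \ref{cent} gives $c(T)\ge r+1\ge d$ and $c(T)\ge(q-1)/d$. Hence $|\out(T)|=O(d\log q)=O(c(T)^2)$. For the other groups $|\out(T)|\le4$.

If $c(T)<4$, then $c(T)=3$ and $T$ is $A_5$ or $\PSL_2(7)$ by \cite{FT}, with $\alpha(T)=3/2$ or $7/5$. So there is nothing left to prove when $\alpha(T)\le2$. By \cite{GIS}, $\alpha(T)$ is at most the rank of any nontrivial transitive action of $T$. This settles the groups with a $2$-transitive action, which include the alternating, linear and rank one groups.

By \cite[Sections 1 and 2.2]{BF}, $\alpha(T)<2$ for the Tits group and for all sporadic groups except He, HN, $\mathrm{Co}_1$, $\mathbb B$ and $\mathbb M$. These five have $\alpha(T)<7/3$, and $c(T)\ge6$ by \cite{Atlas}. We also read off three small cases from \cite{Atlas}. The groups $\PSU_4(2)\cong\PSp_4(3)$, $\PSU_4(3)$ and $G_2(3)$ have $c(T)=5,5,7$. Their subgroups $2^4{:}A_5$, $\PSL_3(4)$ and $\PSU_3(3){:}2$ show that $1/\alpha(T)$ is at least $41/81$, $1/5+2/7$ and $1/7+2/8$ respectively, which suffices.

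For the remaining groups it is enough to justify the following table.
\[
\begin{array}{l|c|c}
T&\alpha(T)\le&c(T)\ge\\ \hline
{}^2A_r\ (r\ge5),\quad B_r,\,C_r\ (r\ge3),\quad D_r,\,{}^2D_r\ (r\ge4)&64/25&7\\
\PSp_4(q),\ \PSU_4(q)\ (q\ge4),\quad \PSU_5(q)&8/3&8\\
G_2(q)\ (q\ge4),\quad {}^3D_4(q)&3&9\\
F_4,\ {}^2F_4,\ E_6,\ {}^2E_6&16/5&12\\
E_7&4&18\\
E_8&5&30
\end{array}
\]

We begin with $\alpha(T)$. The groups $E_6$, $E_7$, $E_8$ have parabolic actions of ranks $3,4,5$. In the other cases we apply Lemma \ref{weyl} to the simply connected group. For classical groups, let $\mathbf P$ stabilise a singular point. Let $Y(w)$ be the number of $2$-cycles of $w$ in the unitary case, and of positive $1$-cycles otherwise. We need a lower bound for $\PP(Y>0)$. Now $\EE\binom Yj=1/(2^jj!)$ whenever $j$ such cycles can occur, except that this value is doubled for $j=r$ in type $D_r$. Inclusion--exclusion gives $\PP(Y>0)\ge\frac12-\frac18+\frac1{48}-\frac1{192}=\frac{25}{64}$ in the first row, and $\PP(Y>0)=\frac38$ in the second. For $G_2$, ${}^3D_4$ and ${}^2F_4$, the two types of tori in a suitable maximal parabolic subgroup give $\frac1{12}+\frac14$, $\frac1{12}+\frac14$ and $\frac1{16}+\frac14$. Finally, $363$ elements of $W(F_4)$ fix a short root, and $16335$ elements of $W(E_6)$ negate a root. This gives $\frac{121}{384}>\frac5{16}$ for both $F_4$ and ${}^2E_6$.

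We turn to $c(T)$, taking ${}^3D_4(2)$ from \cite{Atlas}. Lemma \ref{cent} gives the stated bounds at once unless $x$ is regular semisimple, so assume that it is. In the last three rows, use $|x|\ge h_{r+1}$. In the second and third rows, use the bound $(q-1)^r/d$, except for $\PSU_5(2)$, whose maximal tori have order at least $9$. In the first row $|x|\ge6$, and if $|x|=6$, then $q\ge5$ and $(q-1)^r/d>7$.
\end{proof}

\begin{lemma}\label{tail}
For all $t\ge0$ we have $1-\PP_I(T,t)=O(\alpha(T)^{-t})$.
\end{lemma}

\begin{proof}
By \cite[Propositions 7, 10 and 11]{ALT}, $T$ has $O(n^{200})$ conjugacy classes of maximal subgroups $M$ with $\lfloor|T|/|\w M|\rfloor=n$. So the sum of $(|\w M|/|T|)^{202}$ over all classes is $O(1)$. Hence $1-\PP_I(T,t)=O(\alpha(T)^{202-t})$, and $\alpha(T)\le5$.
\end{proof}

\section{Cycles in anabelian groups}

The class of anabelian groups is closed under normal subgroups, quotients and extensions. So every finite group $L$ has a largest anabelian normal subgroup $R(L)$, and $R(L_1)\le R(L)$ whenever $L_1\trianglelefteq L$. We identify a nonabelian simple group $T$ with its group of inner automorphisms. As $\out(T)$ is soluble, every anabelian subgroup of $\aut(T)$ lies in $T$. Recall also Scott's lemma: a subdirect subgroup of $T^m$ is a direct product of \textit{strips}, that is, of full diagonal subgroups of the subproducts given by a partition of the factors.

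Fixed points count as cycles, and a \textit{full cycle} is a permutation with only one cycle. Call $x\in T$ a \textit{Singer element} if it is a full cycle in some primitive action of $T$. Call $x$ \textit{sparse} if $x=1$, or if some isomorphism $T\to A_n$ sends $x$ to a permutation with a fixed point and at least $\sqrt n$ cycles. Powers and automorphic images of sparse elements are sparse. All sparse elements lie in $\w M$ for a single proper subgroup $M$ of $T$: take $3^2{:}4$ in $A_6$, take $A_{n-1}$ in the other groups $A_n$, and take $M=1$ otherwise.

\begin{lemma}\label{singer}
Let $T$ be a nonabelian finite simple group.
\begin{enumerate}
\item[\upshape(i)] A primitive group of degree $b$ containing a full cycle is soluble or almost simple. If its socle is $T$, there are at most two possibilities for $b$. If moreover $T$ is alternating and $b>15$, the action is the natural one.
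\item[\upshape(ii)] The Singer elements of $T$ all have the same order, and none is sparse.
\item[\upshape(iii)] In any coset of $T$ in $\aut(T)$, at most half of the elements have a power which is a Singer element of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Jon}, a primitive group of degree $b$ with a full cycle is a subgroup of $\mathrm{AGL}_1(b)$ with $b$ prime; or $S_b$, or $A_b$ with $b$ odd; or a group between $\PGL_d(q)$ and $\mathrm{P\Gamma L}_d(q)$ acting on points or hyperplanes; or $\PSL_2(11)$, $M_{11}$, $M_{23}$ with $b=11,11,23$. Furthermore, the full cycles in $\PGL_d(q)$ generate Singer subgroups. This gives (i) and (ii), on noting that elements of order $15$ in $A_8\cong\PSL_4(2)$ fix none of the eight points.

The subgroups $Z$ generated by a Singer element are self-centralising in $T$, so at most $|Z|$ elements of a given coset centralise $Z$. The sum $\sum_Z|Z|/|T|$ is $2/\varphi(b)$ for $A_b$, it is $1/d$ for $\PSL_d(q)=\PGL_d(q)$, and it is $1/5$, $1/5$, $1/11$ in the last three cases. This proves (iii).
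\end{proof}

\subsection{Good cycles}

A cycle of a permutation $h$ is \textit{regular} if its length is $|h|$.

\begin{theorem}[{\cite[Theorem 1.1]{GS}}]\label{GS}
Let $P$ be a finite primitive group containing an element with no regular cycle. Then $A_n^r\trianglelefteq P\le S_n\wr S_r$ for some $n\ge5$ and $r\ge1$, in the product action on $r$-tuples of $v$-subsets of $\{1,\dots,n\}$, for some $v\ge1$.
\end{theorem}

For anabelian groups there is a substitute for a regular cycle in the exceptional case.

\begin{lemma}\label{prim}
Let $P$ be an anabelian primitive group with point stabiliser $K$, and let $h\in P$. There are a conjugate $h'$ of $h$ and a subgroup $A\trianglelefteq K$ with $\langle h'\rangle\cap K\le A$, such that either $A=1$ or the following holds. The group $P$ has a unique minimal normal subgroup $A_n^r$, the group $A=A_{n-v}^r$ is a product of one subgroup from each factor, $n-v\ge5$, and all coordinates of the elements of $\langle h'\rangle\cap K$ are sparse in $A_{n-v}$.
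\end{lemma}

\begin{proof}
We may assume that $P$ is as in Theorem \ref{GS}, with $v<n/2$. Since $P$ is anabelian, $P\cap S_n^r=A_n^r$. For a $v$-set $I$, let $A(I)$ be the alternating group on the complement of $I$ if $n-v\ge5$, and let $A(I)=1$ otherwise. Say that $I$ \textit{suits} $x\in A_n$ if the stabiliser of $I$ in $\langle x\rangle$ is trivial or consists of sparse elements of $A(I)$.

We claim that each $x\neq1$ moves some $v$-set that suits it. Let $x$ have $f$ nontrivial cycles. If $f\le v$, then $f\le v\le n-f$. So we can form $I$ from a nonempty proper interval of each nontrivial cycle, together with some fixed points. Its stabiliser is trivial. If $f>v$, take one point from each of the $v$ longest cycles. The stabiliser then fixes these cycles pointwise. If $n-v\le4$, this case arises only for $n=5$, $v=1$ and $|x|=2$, and the stabiliser is trivial. Otherwise put $n'=n-v$, and let $l\ge2$ be the greatest cycle length of $x$. An element of the stabiliser has at least $l-1$ fixed points outside $I$, and its number of cycles outside $I$ is at least
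\[
l-1+\frac{n'-l+1}{l}\ge2\sqrt{n'+1}-2\ge\sqrt{n'}.
\]
This proves the claim.

Let $h$ induce a permutation $\pi$ of order $e$ on the coordinates. We build a point $\omega=(I_1,\dots,I_r)$ one cycle of $\pi$ at a time. After relabelling, $h$ acts on the coordinates in a cycle of length $l$ by $(J_1,\dots,J_l)\mapsto(J_l^{\,u},J_1,\dots,J_{l-1})$, with $u\in S_n$. Then $h^e$ acts on each of them as $x=u^{e/l}\in A_n$. If $u\ne1$, choose a $v$-set $I$ that suits $x$ and is moved by $u$, and take $(I,\dots,I)$. If $u=1$, take $(I',I,\dots,I)$ with $I'\ne I$. In both cases $h^i$ can fix the tuple only if $l$ divides $i$.

Hence the stabiliser of $\omega$ in $\langle h\rangle$ lies in $\langle h^e\rangle$. It therefore lies in the normal subgroup $\prod_iA(I_i)$ of $P_\omega$, and its elements have sparse coordinates. Now conjugate $P_\omega$ to $K$.
\end{proof}

Let $H$ be anabelian. Fix a normal series $1=X_0\le X_1\le\dots\le X_k=H$ whose factors are direct products of simple groups. We call these simple groups the \textit{components} of the series. A subgroup $L$ \textit{covers} a component $S\le X_j/X_{j-1}$ if $S$ lies in the image of $L\cap X_j$.

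Let $\phi\colon L\to\aut(T)$ be a homomorphism whose image contains the nonabelian simple group $T$. We call $\phi$ \textit{inherited} if $L$ normalises and covers a component $S$ with $\ker\phi=C_L(S)$. In that case $\phi$ is the conjugation action on $S$, transported by an isomorphism $S\to T$.

\begin{proposition}\label{good}
Let $L\le H$ and $h\in H$. Then $h$ has a conjugate $h'$ such that
\begin{enumerate}
\item[\upshape(i)] $\langle h'\rangle\cap L\le R(L)$; and
\item[\upshape(ii)] $\phi(\langle h'\rangle\cap L)$ consists of sparse elements of $T$, for every $\phi\colon L\to\aut(T)$ as above which is not inherited.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $|H|$. If $L=H$, then (i) is trivial and every $\phi$ is inherited. Indeed, if $j$ is least with $\phi(X_j)\ne1$, then $\phi$ maps exactly one component of $X_j/X_{j-1}$ onto $T$.

Otherwise let $K\ge L$ be a maximal subgroup of $H$, with core $Y$. Lemma \ref{prim}, applied to $H/Y$, gives a subgroup $A/Y\trianglelefteq K/Y$ and a conjugate $h_1$ of $h$ with $\langle h_1\rangle\cap K=\langle a\rangle\le A$. The group $A$ is anabelian.

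We give $A$ the series $(A\cap X_j)$, viewing its factors inside the groups $X_j/X_{j-1}$. We claim that these factors are direct products of components of $H$ and of copies of the simple factors of $A/Y$. The image of $Y\cap X_j$ is a product of components, so this is clear if $A=Y$. If $A\ne Y$, let $i$ be least with $X_i\not\le Y$. Then $X_iY/Y$ is the socle of $H/Y$. So $X_i/X_{i-1}$ is the direct product of the image of $Y\cap X_i$ and an $H$-isomorphic copy of this socle, and the claim holds for $j=i$. For $j\neq i$, the groups $A\cap X_j$ and $Y\cap X_j$ have the same image, because $A=Y(A\cap X_i)$.

Apply the inductive hypothesis to $A$, its subgroup $L_1=L\cap A$ and the element $a$. We obtain a conjugate $a^u$ with $u\in A$, and we put $h'=h_1^u$. Then $\langle h'\rangle\cap L=\langle a^u\rangle\cap L_1\le R(L_1)$. Since $L_1\trianglelefteq L$, this proves (i).

For (ii) we may assume that $\phi(L_1)\ne1$, so that $\phi(L_1)\ge T$. By induction we may also assume that $\phi|_{L_1}$ is inherited from a component $S$ of $A$. If $S$ is a copy of a factor of $A/Y$, then (ii) follows from Lemma \ref{prim}. Suppose instead that $S$ is a component of $H$. The subgroup $C_{L_1}(S)=L_1\cap\ker\phi$ is normal in $L$. So for $x\in L$, the group $L_1$ covers $S^x$ and $C_{L_1}(S^x)=C_{L_1}(S)$. This forces $S^x=S$, since distinct components of a factor commute. Now $L_1/C_{L_1}(S)$ is a nontrivial normal subgroup of both of the almost simple groups $L/\ker\phi$ and $L/C_L(S)$. Its centraliser in $L$ therefore equals both $\ker\phi$ and $C_L(S)$. Thus $\phi$ is inherited, a contradiction.
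\end{proof}

Let $\Gamma$ be a cycle of $h\in H$ on a transitive $H$-set. We call $h^{|\Gamma|}$ its \textit{return map}, and we call $\Gamma$ \textit{good} if $h^{|\Gamma|}\in R(H_\omega)$ for $\omega\in\Gamma$. As the kernel of the action is anabelian, this depends only on the image of $h$ modulo that kernel.

\begin{corollary}\label{lift}
Every $h\in H$ has a good cycle on $H/L$. If $L\le K\le H$, then over each good cycle of $h$ on $H/K$ there is a good cycle on $H/L$.
\end{corollary}

\begin{proof}
The first statement is Proposition \ref{good}(i). For the second, conjugate so that the cycle contains the coset $K$. Then apply Proposition \ref{good}(i) to $R(K)$, its subgroup $L\cap R(K)\trianglelefteq L$, and the return map.
\end{proof}

Let $X/Y$ be a chief factor of $H$, let $\Gamma$ be a cycle of $h$ on its components, and choose $S\in\Gamma$. The automorphism of $S$ induced by the return map is the \textit{cycle product} of $\Gamma$. If $h$ is uniform in a coset of $X$, then the cycle products of its cycles are independent, and each is uniform in a coset of $S$ in $\aut(S)$. For a good cycle this coset is $S$ itself.

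\subsection{Cycles and rank}

\begin{lemma}\label{rank}
There is an absolute constant $c_1\ge2$ with the following property. Let $P$ be an anabelian permutation group on $\Delta$, with a transitive normal subgroup $X\cong S^m$, where $S$ is simple. If some element of $P$ has $y$ cycles, then $X$ has rank at most $c_1^{\,y}$.
\end{lemma}

\begin{proof}
Let $\lambda(m)$ be the largest order of a permutation of $m$ points, so that $\log\lambda(m)=O(\sqrt{m\log m})$ by Landau's theorem. Let $\mu$ be the largest element order of $S$, and let $D$ be the least degree of a nontrivial irreducible character of $S$. If $S$ is of Lie type, then $\mu=O(q^r)$ by \cite[Section 2]{GMPS} and $q^r=O(D)$ by \cite{LS}. So there is an absolute constant $\kappa\ge1$ such that $\mu\le\kappa D$ unless $S$ is alternating.

By a theorem of Lucchini \cite[Theorem 2.20]{Isa}, the elements of a nontrivial anabelian group $Q$ have order less than $|Q|^{1/2}$. The estimates above also give $\mu=O(|S|^{1/3})$. Hence $\mu\le|S|^{1/2-\theta}$ for an absolute constant $\theta>0$.

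Write $X=S_1\times\dots\times S_m$. The group $Q=C_P(X)$ is anabelian and semiregular. As $P$ is anabelian, its kernel on $\{S_1,\dots,S_m\}$ is $X\times Q$. So the given element has a power $xz$, with $x\in X$ and $z\in Q$, that has at most $y'=\lambda(m)y$ cycles. Let $U$ and $V$ be the stabilisers in $X$ of a point and of its $Q$-orbit. Then $U\trianglelefteq V$ and $|V:U|=|Q|$, and $x$ has at most $y'$ cycles on $X/V$. Let $V_i$ be the projection of $V$ to $S_i$, and let $I=\{i: V_i\ne S_i\}$.

We first bound $m$. For $i\in I$, choose a maximal subgroup $M_i\ge V_i$ of $S_i$. On each $S_i/M_i$, the element $x$ either has at least two cycles or is a full cycle, and by Lemma \ref{singer}(ii) the full cycles have equal lengths. Counting cycles on the quotient $\prod_{i\in I}S_i/M_i$ of $X/V$ gives $y'\ge2^{|I|-1}$.

Put $X_I=\prod_{i\in I}S_i$ and $m'=m-|I|$. The image of $V$ in $X/X_I\cong S^{m'}$ is a product of strips, and the image $U'$ of $U$ is the product of some of them. No strip of $U'$ is a single factor $S_i$. Otherwise, as subgroups of $\prod_{j\in I}V_j$ have no composition factor $S$, the image of $U$ in $X/S_i$ would have fewer such composition factors than $U$. This would force $S_i\le U$, contrary to faithfulness.

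Let $\Delta'$ be the set of $X_I$-orbits, and let $Q'$ be the semiregular group induced on it by $Q$. A strip involving $l$ factors contributes $|S|^{l-1}$ to the product $|\Delta'||Q'|^{-1/2}$ if it lies in $U'$, and contributes $|S|^{l-1/2}$ otherwise. In both cases this is at least $|S|^{l/2}$. Therefore
\[
y'\ge\frac{|\Delta'|}{\mu^{m'}|Q'|^{1/2}}\ge|S|^{\theta m'}.
\]
So $m=O(\log(2y'))$. By Landau's theorem it follows that $m=O(\log(2y))$ and $y'=O(y^{5/4})$. If $m'\ge1$, then $\log|\Delta|\le m\log|S|=O(\log^2(2y))$ and we are done. So assume that $V_i\ne S_i$ for all $i$. The order of $xz$ gives
\begin{equation}\label{order}
|\Delta|\le y'\mu^m|Q|^{1/2}.
\end{equation}

Suppose that $S$ is not alternating. Since $|\Delta|=|Q||X:V|\ge|Q|D^m$, we obtain $|z|\le|Q|^{1/2}\le y'\kappa^m$. So some element of $X$ has at most $y''=(y')^2\kappa^m$ cycles on $\Delta$. For $J\subseteq\{1,\dots,m\}$, the group $\prod_{i\notin J}S_i$ therefore has at most $y''\mu^{|J|}$ orbits. Consider the irreducible constituents of the permutation character of $X$ that are nontrivial on $S_i$ exactly for $i\in J$. They occur in the permutation module on these orbits, and they have degree at least $D^{|J|}$. So there are at most $y''\kappa^{|J|}$ of them, counted with multiplicity. Hence the rank is at most $\bigl(y''(1+\kappa)^m\bigr)^2=(2y)^{O(1)}$.

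Finally let $S=A_n$. From \eqref{order} and $|Q|\le|\Delta|$ we get $\log|\Delta|=O(\log(2y)\sqrt{n\log n})$. Let $n_0$ be a large absolute constant. If $n\le n_0y^{3/2}$, then $\log|\Delta|=O(y)$ and we are done. Otherwise $|\Delta|<2^{n/4}$ and $y'<(n-1)/2$. Each $V_i$ then has index less than $2^{n/4}$, so by \cite[Theorem 5.2A]{DM} it is $A_{n-1}$ or it stabilises a $v$-set with $2\le v\le n/2$. Every permutation of degree $n$ has at least $(n-1)/2$ cycles on $2$-sets, and hence on these $v$-sets \cite{LW}. So $V$ is subdirect in $A_{n-1}^m$. The index of its normal subgroup $U$ in $A_{n-1}^m$ is a power of $|A_{n-1}|$, and it is less than $2^{n/4}$. Thus $U=A_{n-1}^m$, and the rank is $2^m=(2y)^{O(1)}$.
\end{proof}

From now on $(X_j)$ is a chief series of $H$, and $\epsilon=1/(4\log c_1)$. Given $L\le H$, let $r_j$ be the rank of $X_j$ on one of its orbits in $H/LX_{j-1}$, and put $\Pi_j=r_1\cdots r_j$. These numbers depend only on $L\cap X_j$. We have
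\begin{equation}\label{submult}
X_j\text{ has at most }\Pi_j\text{ orbits on }\Delta\times\Delta',\text{ for any $X_j$-orbits }\Delta,\Delta'\subseteq H/L.
\end{equation}
Indeed, by the Cauchy--Schwarz inequality for permutation characters we may take $\Delta=\Delta'$. Then $X_j$ has $r_j$ orbits on pairs of $X_{j-1}$-orbits in $\Delta$, and induction applies.

\begin{proposition}\label{many}
Let $h$ be uniform in a coset of $X_j$ in $H$, and fix a good cycle $\Gamma$ of $h$ on $H/LX_j$. Let $z$ be the number of cycles of $h$ on $H/L$ lying over $\Gamma$. Then $\EE(2^{1-z})\le\Pi_j^{-\epsilon}$.
\end{proposition}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $J$ be the stabiliser of a point of $\Gamma$, and let $\Delta$ be the fibre over this point in $H/LX_{j-1}$. Then $X_j\le R(J)$ is transitive on $\Delta$. Let the return map $a\in R(J)$ have $y$ cycles on $\Delta$. These correspond to the cycles of $h$ on $H/LX_{j-1}$ over $\Gamma$.

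We claim that $\EE(2^{1-y})\le r_j^{-\epsilon}$. We may assume that $|\Delta|>1$, and we fix a primitive quotient of the action of $R(J)$ on $\Delta$. If $y=1$ for some $h$, then this primitive group is simple by Lemma \ref{singer}(i). It is then induced by a single component $S$ of $X_j/X_{j-1}$, which $R(J)$ normalises. Whenever $y=1$, the element $a$ induces a Singer element on $S$, and this is a power of the cycle product at $S$. So $\PP(y=1)\le1/2$ by Lemma \ref{singer}(iii). Hence $\EE(2^{1-y})\le3/4$. Also $2^{1-y}\le2r_j^{-4\epsilon}$ by Lemma \ref{rank}. Therefore $\bigl(\EE(2^{1-y})\bigr)^4\le(3/4)^3\cdot2r_j^{-4\epsilon}$, and the claim follows.

Now condition on $hX_{j-1}$. By Corollary \ref{lift}, one of the $y$ cycles is good. If $z'$ cycles on $H/L$ lie over it, then $z-1\ge(y-1)+(z'-1)$. The result follows by induction.
\end{proof}

\section{An upper bound for $C(G)$}

Let $G$ be as in Theorem \ref{main}, with chief series $1=G_0<\dots<G_k=G$. Put $t_0=\lceil2/\epsilon\rceil$, and let $g_1,\dots,g_t$ be independent uniform elements of $G$, with $t\ge t_0$. Say that a maximal subgroup $M$ \textit{survives} if $g_1,\dots,g_t\in\w M$.

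Call $g\in G$ \textit{Singer on} a chief factor if every good cycle of $g$ on its components has a Singer element as its cycle product. By Corollary \ref{lift} and Lemma \ref{singer}(iii), this has probability at most $1/2$. Let $\mathcal E$ be the event that, on some factor of our series, more than $t-t_0$ of the $g_i$ are Singer. Then
\begin{equation}\label{bad}
\PP(\mathcal E)\le k\binom t{t_0}2^{t_0-t}=O\bigl(k(8/15)^t\bigr).
\end{equation}

Every maximal subgroup contains $G_{i-1}$ but not $G_i$ for a unique $i$. In the next three subsections we fix $i$ and factor out $G_{i-1}$. Thus $N=G_i$ is a minimal normal subgroup, and $M$ runs over the maximal subgroups with $G=MN$. Let $H=G/N$, with the induced chief series $(X_j)$, and write $h=gN$ for $g\in G$. Fix a simple factor $T$ of $N$ and put $L=N_G(T)/N$. We identify $H/L$ with the set of simple factors of $N$.

Let $V\le T$ be the group of inner automorphisms of $T$ induced by elements of $N_M(T)$. As in the O'Nan--Scott theorem, there are three possibilities.
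\begin{enumerate}
\item {\sl Product type}: $V\ne T$.
\item {\sl Complement type}: $V=T$ and $M\cap N=1$. Here $N_M(T)\cong L$, which gives a homomorphism $\phi_M\colon L\to\aut(T)$ whose image contains $T$.
\item {\sl Diagonal type}: $V=T$ and $M\cap N\ne1$. Here $M\cap N$ is subdirect in $N$, so $N$ is not simple.
\end{enumerate}
The subgroups called diagonal in \cite{ALT} are of complement type in this division. In all cases, every element of $\w M$ is $N$-conjugate into $M$.

\subsection{Subgroups of product type}

These can be treated all at once, together with some of the complements.

\begin{lemma}\label{product}
The probability that some $M$ survives which is of product type, or of complement type with $\phi_M$ not inherited, is $O(\alpha(T)^{-t})$.
\end{lemma}

\begin{proof}
For each $h\in H$, fix $u\in G$ such that $h^u$ satisfies Proposition \ref{good}, and let $l\ge1$ be least with $(h^u)^l\in L$. Let $x(g)$ be the automorphism of $T$ induced by $(g^u)^l$. Given $h$, it is the cycle product of a good cycle. So $x(g_1),\dots,x(g_t)$ are independent and uniform in $T$.

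Let $g\in\w M$. If $M$ is of product type, then $x(g)$ is $T$-conjugate into $V$. In the other case $x(g)$ is $T$-conjugate to $\phi_M((h^u)^l)$, so it is sparse. Hence, if any such $M$ survives, the $x(g_i)$ do not invariably generate $T$. Now apply Lemma \ref{tail}.
\end{proof}

\subsection{Subgroups of complement type}

Let $k_T$ be the number of indices $i$ with $T_i\cong T$. For $\beta\in\aut(T)$, the $T$-class of $\beta$ makes up a proportion $1/|C_T(\beta)|$ of the coset $T\beta$. This is at most $1/2$, because a finite group with a fixed-point-free automorphism is soluble \cite{Row}.

\begin{lemma}\label{complement}
The probability that some $M$ of complement type with $\phi_M$ inherited survives is $O(k_T\,\alpha(T)^{-2t})$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the product of all the $r_j$. If $L$ normalises a component of a chief factor of $H$, then the set of components of that factor is a quotient of $H/L$. By \eqref{submult}, $L$ then normalises at most $\Pi$ of them. So up to $T$-conjugacy there are at most $k_T\Pi\,|\out(T)|$ inherited homomorphisms $\phi\colon L\to\aut(T)$.

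Fix one of them, and let $h$ have $z$ cycles on $H/L$. For each cycle $\Gamma$, fix $u\in G$ with $T\in\Gamma^u$. Suppose that $g\in\w M$ for some $M$ with $\phi_M$ conjugate to $\phi$ under $T$. Then $(g^u)^{|\Gamma|}$ induces on $T$ a $T$-conjugate of $\phi((h^u)^{|\Gamma|})$. This prescribes the class of every cycle product. As one cycle is good, the probability of this given $h$ is at most $c(T)^{-1}2^{1-z}$. By Proposition \ref{many}, the average over $h$ is at most $c(T)^{-1}\Pi^{-\epsilon}$. The probability in the statement is therefore at most
\[
k_T\,\Pi^{1-\epsilon t}\,|\out(T)|\,c(T)^{-t}=O\bigl(k_T\,c(T)^{2-t}\bigr)=O\bigl(k_T\,\alpha(T)^{-2t}\bigr),
\]
by Proposition \ref{simple}.
\end{proof}

\subsection{Subgroups of diagonal type}

Let $M$ be of diagonal type. The supports of the strips of $M\cap N$ form a system of blocks for $H$ on $H/L$. We identify this system with $H/K$, where $K>L$. For a cycle $\Gamma$ of $h$ on $H/K$, let $\nu(\Gamma)$ be the number of cycles on $H/L$ over it. This is the number of cycles of the return map on a block in $\Gamma$. We say that $\Gamma$ \textit{splits} if $\nu(\Gamma)>1$. Write $c=c(T)$.

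\begin{lemma}\label{diag}
The subgroup $L$ is maximal in $K$, and each $K$ arises from at most $|\out(T)|$ conjugacy classes of subgroups $M$. Moreover
\[
\PP(g\in\w M\mid h)\le\prod_\Gamma c_\Gamma^{\,1-\nu(\Gamma)},
\]
where $c_\Gamma=c$ if $\Gamma$ is good, and $c_\Gamma=2$ otherwise.
\end{lemma}

\begin{proof}
Put $D=M\cap N$, so that $M=N_G(D)$. A subgroup strictly between $L$ and $K$ would cut the strips into shorter ones. Their product $D_1$ would be $M$-invariant with $D<D_1<N$, contrary to the maximality of $M$.

For two factors of $N$ in the same block, $D$ defines an isomorphism between them. Taken modulo inner automorphisms, these isomorphisms determine $D$ up to $N$-conjugacy. They are compatible with composition, and with the action of $G=MN$. As the block system is minimal, it is generated by the translates of one pair. So one isomorphism determines all the others, and there are at most $|\out(T)|$ classes.

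Now fix $h$, and a block in a cycle $\Gamma$ of length $l$. Use the strip to identify the factors in this block with $T$. If $g'\in M$ lies over $h$, then $(g')^l$ acts on their product as $(\beta,\dots,\beta)\pi$, where the permutation $\pi$ and the coset $T\beta$ depend only on $h$. This coset is given by a homomorphism from the stabiliser of the block in $H$ to $\out(T)$, so it is trivial if $\Gamma$ is good. Let $\pi$ have cycle lengths $l_1,\dots,l_\nu$. If $g\in\w M$, then the cycle products of $g$ over $\Gamma$ are $T$-conjugate to $\beta^{l_1},\dots,\beta^{l_\nu}$ for some $\beta$ in this coset. Summing over the $T$-classes in the coset, the probability of this is at most
\[
\sum_\beta\prod_{i=1}^\nu|C_T(\beta^{l_i})|^{-1}\le\sum_\beta|C_T(\beta)|^{-\nu}\le c_\Gamma^{\,1-\nu},
\]
because $\sum_\beta|C_T(\beta)|^{-1}=1$. The conditions for distinct $\Gamma$ are independent.
\end{proof}

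The \textit{level} of $K$ is the least $j$ with $K\le LX_j$. Put $\bar L=LX_{j-1}$ and $\bar K=KX_{j-1}$. Then $K\cap\bar L=L$, so
\begin{equation}\label{same}
K\cap X_{j-1}=L\cap X_{j-1}.
\end{equation}
Moreover, the map $H/L\to H/\bar L$ sends each $K$-block bijectively onto a $\bar K$-block. In particular, $\bar L$ is maximal in $\bar K$. We define $\nu$ and splitting for cycles on $H/\bar K$ with respect to $H/\bar L$. If a cycle $\Gamma$ on $H/K$ lies over a cycle $\bar\Gamma$ on $H/\bar K$, then its return map is a power of that of $\bar\Gamma$. Hence
\begin{equation}\label{mono}
\nu(\Gamma)\ge\nu(\bar\Gamma).
\end{equation}
Call $h$ \textit{active} for $K$ if some good cycle of $h$ on $H/\bar K$ splits. In that case some good cycle on $H/K$ splits too, by Corollary \ref{lift} and \eqref{mono}.

\begin{lemma}\label{active}
There is a chief factor $X_i/X_{i-1}$ on which every element inactive for $K$ is Singer. Moreover, $|\w M|/|G|\le(1+c^{-2})/2$.
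\end{lemma}

\begin{proof}
If every element is active, then $|\w M|/|G|\le1/c$ by Lemma \ref{diag}, and we are done. So let $h$ be inactive, and apply Proposition \ref{good} to $\bar K$. The generator $a$ of $\langle h'\rangle\cap\bar K$ lies in $R(\bar K)$ and is a full cycle on $B=\bar K/\bar L$. By Lemma \ref{singer}(i), the group induced by $\bar K$ on $B$ is almost simple, with socle $S_B$ say, and $R(\bar K)$ induces $S_B$. The image of $a$ is a Singer element, so it is not sparse. Hence the homomorphism $\bar K\to\aut(S_B)$ is inherited from a component $S$ of some $X_i/X_{i-1}$.

By Corollary \ref{lift}, each good cycle of an inactive element on $H/N_H(S)$ lies under a good cycle on $H/\bar K$. The latter does not split. So the cycle product of the former, which is inner, has a power that is a Singer element, and it is therefore a Singer element itself. This proves the first statement. In particular, at most half of the elements are inactive.

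Since $S_B$ consists of even permutations and contains a full cycle, each of its elements has an odd number of cycles on $B$. So $\nu\ge3$ for every good cycle on $H/\bar K$ that splits. By Corollary \ref{lift}, \eqref{mono} and Lemma \ref{diag}, we have $\PP(g\in\w M\mid h)\le c^{-2}$ for active $h$. The second statement follows.
\end{proof}

The number of possible subgroups $K$ is unbounded. The next two lemmas show that active elements compensate for this. Let $\bar e(h)=\sum_{\bar\Gamma}(\nu(\bar\Gamma)-1)$, summed over the cycles of $h$ on $H/\bar K$. Put $\xi(\bar K)=\EE(2^{-\bar e(h)})$, for $h$ uniform in $H$.

\begin{lemma}\label{level}
For each $j$, we have $\sum_{\bar K}\xi(\bar K)^{t_0}=O(1)$, where $\bar K$ runs over the distinct subgroups arising at level $j$.
\end{lemma}

\begin{proof}
The minimal blocks $\bar K/\bar L$ lie in $LX_j/\bar L$. They are $\bar L$-invariant, and any two meet only in the point $\bar L$. So there are at most $r_j$ subgroups $\bar K$.

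Fix $h$, with $y$ cycles on $H/\bar L$. Lemma \ref{rank}, applied over a good cycle on $H/LX_j$, gives $r_j\le c_1^{\,y}$. Call $\bar K$ \textit{thin} for $h$ if more than half of the $y$ cycles are unions of $\bar K$-blocks. If $\bar K$ is not thin, then $\bar e(h)\ge y/4$, so $2^{-\bar e(h)}\le r_j^{-\epsilon}$.

For any two thin subgroups, some cycle is a union of blocks for both. A cycle has at most one $h$-invariant partition into parts of a given size. So distinct thin subgroups have distinct block sizes $b$. If $\bar K$ is thin, then the primitive group that it induces on its block contains a full cycle, and Lemma \ref{singer}(i) applies. If this group is soluble, then the return map of a good cycle is trivial on a block, so $\bar e(h)\ge b-1$. Suppose that it is almost simple, with socle $S_B$. If $\bar K\to\aut(S_B)$ is not inherited and $b>15$, then $\bar e(h)\ge\sqrt b-1$ by Proposition \ref{good}(ii). If it is inherited, then it comes from a component of $X_j/X_{j-1}$, because $X_{j-1}$ acts trivially on the block and $\bar K\cap X_j$ does not. This leaves at most two values of $b$. Hence, for every $h$,
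\[
\sum_{\bar K\text{ thin}}2^{-\bar e(h)}\le17+\sum_{b>15}2^{1-\sqrt b}=O(1).
\]

Taking expectations, we get $\xi(\bar K)\le r_j^{-\epsilon}+\xi'(\bar K)$, where $0\le\xi'(\bar K)\le1$ and $\sum\xi'(\bar K)=O(1)$. Thus $\sum\xi(\bar K)^{t_0}\le2^{t_0}\bigl(r_j^{1-\epsilon t_0}+\sum\xi'(\bar K)\bigr)=O(1)$.
\end{proof}

Let $\eta(M)$ be the probability that a uniform $g\in G$ lies in $\w M$ and $h$ is active for $K$.

\begin{lemma}\label{eta}
We have $\sum_M\eta(M)^{t_0}=O(1)$, where $M$ runs over representatives of the conjugacy classes of diagonal type.
\end{lemma}

\begin{proof}
Let $K$ have level $j$. Both activity and $\bar e(h)$ depend only on $hX_{j-1}$. Condition on an active coset, and fix a good cycle on $H/\bar K$ that splits. Let $z$ cycles on $H/K$ lie over it. By \eqref{mono} we have $\sum_\Gamma(\nu(\Gamma)-1)\ge\bar e(h)+z-1$, where $\Gamma$ runs over the cycles on $H/K$. One of the split cycles is good, so Lemma \ref{diag} gives
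\[
\PP(g\in\w M\mid h)\le\frac2c\,2^{-\bar e(h)}\,2^{1-z}.
\]
We apply Proposition \ref{many} with $K$ in place of $L$. By \eqref{same}, this does not change $\Pi_{j-1}$. Hence $\eta(M)\le(2/c)\,\xi(\bar K)\,\Pi_{j-1}^{-\epsilon}$.

Next, at most $\Pi_{j-1}$ subgroups $K$ of level $j$ have the same $\bar K$. To see this, fix an $X_{j-1}$-orbit $\Delta'\subseteq\bar K/L$ not containing the point $L$. Each block $K/L$ meets $\Delta'$, and distinct blocks do so in distinct points. By \eqref{same}, $L\cap X_{j-1}$ is normal in $K$, so it fixes these points. It has at most $\Pi_{j-1}$ orbits on $\Delta'$ by \eqref{submult}.

Combining this with Lemma \ref{diag}, we obtain
\[
\sum_M\eta(M)^{t_0}\le|\out(T)|\Bigl(\frac2c\Bigr)^{t_0}\sum_{j:\,r_j>1}\Pi_{j-1}^{1-\epsilon t_0}\sum_{\bar K}\xi(\bar K)^{t_0}.
\]
The factor in front is $O(1)$ by Proposition \ref{simple}, and the inner sums are $O(1)$ by Lemma \ref{level}. Finally, $\epsilon t_0\ge2$ and $\sum_{j:\,r_j>1}\Pi_{j-1}^{-1}\le2$.
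\end{proof}

\begin{proposition}\label{diagonal}
Let $a=\min\{\alpha(T),15/8\}$. The probability that $\mathcal E$ does not occur and some $M$ of diagonal type survives is $O(a^{-t})$.
\end{proposition}

\begin{proof}
Put $\rho=(1+c^{-2})/2$. By Proposition \ref{simple}, either $\rho\le17/32$, or $\rho=5/9$ and $a\le3/2$. In both cases $a\rho\le255/256$. Outside $\mathcal E$, Lemma \ref{active} shows that for each $K$ at least $t_0$ of the elements $g_iN$ are active. By Lemmas \ref{active} and \ref{eta}, the probability in question is at most
\[
\binom t{t_0}\rho^{\,t-t_0}\sum_M\eta(M)^{t_0}=O\bigl(t^{t_0}\rho^{\,t}\bigr)=O(a^{-t}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We return to the original group $G$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\zeta(t)=\sum_ia_i^{-t}$. We sum the bounds of Lemmas \ref{product} and \ref{complement} and Proposition \ref{diagonal} over the chief factors, and add \eqref{bad}. Since $\sum_ik_{T_i}\alpha(T_i)^{-2t}\le\zeta(t)^2$, we obtain $1-\PP_I(G,t)=O(\zeta(t)+\zeta(t)^2)$ for $t\ge t_0$. The left side is at most $1$, and $\zeta(t)\ge5^{-t_0}$ for $t<t_0$. Hence
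\begin{equation}\label{zeta}
1-\PP_I(G,t)=O(\zeta(t))\qquad\text{for all }t\ge0.
\end{equation}
Let $s=s(a_1,\dots,a_k)$. Every $a_i$ is at least $\alpha_*$, so $\zeta(t)\le\alpha_*^{\,s-t}$ for $t\ge s$. Therefore
\[
C(G)\le s+1+O\Bigl(\sum_{u\ge0}\alpha_*^{-u}\Bigr)=s+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{BS}]
Let $M$ be a point stabiliser. Then $(|\w M|/|G|)^t\le1-\PP_I(G,t)$. Letting $t\to\infty$ in \eqref{zeta} gives $|\w M|/|G|\le\max_i1/a_i$.
\end{proof}

\section{Direct products and direct powers}\label{lower}

In this section we prove the lower bounds, and we examine the hypotheses of Theorem \ref{main}. The first step of the next proof is taken from \cite[Section 4]{ALT}.

\begin{lemma}\label{low}
Let $G=Y_1\times\dots\times Y_k$, and let $M_i<Y_i$ satisfy $b_i:=|Y_i|/|\w M_i|\ge\alpha_*$. Then $C(G)\ge s(b_1,\dots,b_k)-O(1)$.
\end{lemma}

\begin{proof}
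Write $s=s(b_1,\dots,b_k)$. The coordinates of a uniform element are independent, so for $t\le s$ we have
\[
\PP_I(G,t)\le\prod_i(1-b_i^{-t})\le\exp\Bigl(-\sum_ib_i^{-t}\Bigr)\le\exp(-\alpha_*^{\,s-t}).
\]
Summing $1-\PP_I(G,t)$ over $0\le t\le s$ gives $C(G)\ge s-\sum_{u\ge0}\exp(-\alpha_*^u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{direct}]
The lower bound follows from Lemma \ref{low}. All chief factors of $G$ are simple, so there are no subgroups of diagonal type, and neither \eqref{bad} nor Proposition \ref{diagonal} is needed. The proof of Theorem \ref{main} therefore applies with $a_i=\alpha(T_i)$, and it gives the upper bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{extremal}]
The upper bound follows from Theorem \ref{main}, as $a_i\ge\alpha_*$. For the lower bound, apply Theorem \ref{direct} to $T^k$ and take the supremum over $T$.
\end{proof}

We end with two examples. Let $P$ be a transitive group of degree at least $2$, let $W=T\wr P$, and let $M=D\times P$, where $D$ is the diagonal of the base group. Suppose that $g\in W$ lies over a permutation with cycle lengths $l_1,\dots,l_\nu$. If the cycle products of $g$ are conjugate to $x^{l_1},\dots,x^{l_\nu}$ for some $x\in T$, then $g\in\w M$.

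First take $T=A_5$ and $P$ cyclic of prime order $p\ge7$. Every element of $T$ is a $p$th power, so $\w M$ contains all elements outside the base group. Hence $C(W)\ge p$, although $W$ has chief length $2$ and just one abelian composition factor.

Next take $T=\mathbb B$, the Baby Monster, and $P=\PSL_2(q)$ acting on the projective line, with $q=2^{16}$. The list of maximal subgroups of $P$ gives $1/\alpha(P)=\frac12+\frac1{2(q-1)}$, attained by $D_{2(q+1)}$. Thus $\alpha(P)<2<\alpha(\mathbb B)$. A proportion $q/(2(q+1))$ of the elements of $P$ are full cycles. The prime $q+1$ does not divide $|\mathbb B|$, so all elements of $W$ over them lie in $\w M$. A proportion $\varphi(q-1)/(2(q-1))>1/4$ of the elements of $P$ have cycle lengths $1,1,q-1$. The group $\mathbb B$ has two classes of elements of order $31$, each with centraliser of order $31$ \cite{Atlas}, and $31$ does not divide $q-1$. Therefore
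\[
\frac{|\w M|}{|W|}>\frac12-\frac1{2(q+1)}+\frac14\cdot\frac2{31^3}>\frac12+\frac1{2(q-1)}=\frac1{\alpha(P)},
\]
since $2\cdot31^3<q-1$. So $b=|W|/|\w M|$ is less than $\alpha(P)$, and $b\ge\alpha_*$ by Corollary \ref{BS}. Lemma \ref{low} gives $C(W^m)\ge\log m/\log b-O(1)$. The anabelian group $W^m$ has chief length $2m$, and $C(W^m)-\log(2m)/\log\alpha(P)$ tends to infinity with $m$. Hence \eqref{old} does not extend verbatim to anabelian groups, and $15/8$ cannot be replaced by $2$ in Theorem \ref{main}.

\end{document}
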